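\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\One}{\mathbf{1}}

\begin{document}

\title{Quartic Ohno--Nakagawa reflection from a volume formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O'Dorney's reflection theorem for pairs of ternary
quadratic forms with a given cubic resolvent. It uses no computer and treats
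all primes and splitting types together. It applies over every number field,
where the theorem had in general been checked only by a Monte Carlo
computation. The main step expresses the local number of quartic rings by the
volume of a single set, whose Fourier transform is found from the Weil index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results on pairs of ternary quadratic forms}

Write ternary quadratic forms as symmetric matrices, so that a form with
integer coefficients may have half-integers off the diagonal. The
\emph{resolvent} of a pair $(A,B)$ is the $\SL_3$-invariant binary cubic form
$4\det(Ax+By)$. We always count an orbit with weight $1/|\mathrm{Stab}|$. Let
$h(f)$ count the $\SL_3(\ZZ)$-orbits of pairs with integer coefficients and
resolvent $f$, and let $h_2(f)$ count those whose matrices have integer
entries. A superscript $+$ restricts either count to pairs with a common zero
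in $\mathbb P^2(\RR)$.

\begin{thm}[{O'Dorney \cite[Theorem 1.1]{OQuartic}}]\label{thm:Z}
Let $f$ be an integral binary cubic form of nonzero discriminant. If its three
roots are real, then
\[
  h_2^+(4f)=h(f),\qquad h_2(4f)=4h^+(f).
\]
Otherwise $h_2(4f)=h_2^+(4f)=2h(f)=2h^+(f)$.
\end{thm}

This is the quartic counterpart of the Ohno--Nakagawa (O-N) identity for binary
cubic forms \cite{Ohno,Nakagawa}. It grew out of a conjecture that Nakagawa
formulated in discussions with Ohno; Nakagawa \cite{NakPairs} settled the case
of cubic orders of squarefree index.

We will prove the version over a number field. Call a basis $1,\alpha,\beta$ of
a cubic \'etale algebra $R/K$ \emph{normal} if $\alpha\beta\in K$. Such bases
exist for $R$, and for any cubic order over a principal ideal domain. By Delone
and Faddeev \cite{DF}, the multiplication table has the shape
\begin{equation}\label{eq:table}
  \alpha\beta=ad,\qquad \alpha^2=-bd-c\alpha-d\beta,\qquad
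  \beta^2=-ac-a\alpha-b\beta,
\end{equation}
where $f=ax^3+bx^2y+cxy^2+dy^3$ has nonzero discriminant, and every such $f$
occurs. We use $\alpha,\beta$ to identify $R/K$ with $K^2$.

Now let $K$ be a number field, $C\subset R$ an $\OO_K$-order, and $\ttt$ an
ideal dividing $2$. Put $Y=C/\OO_K\subset K^2$, and choose a lattice
$X\subset K^3$ with $\bigwedge^3X=\ttt\bigwedge^2Y$ as fractional ideals. Let
$h(C,\ttt)$ count the $\SL(X)$-orbits of pairs $\Phi=(A,B)$ with resolvent $f$
such that
\[
  \Phi(\xi,\xi)\in Y,\qquad 2\Phi(\xi,\eta)\in\ttt Y\qquad(\xi,\eta\in X).
\]
Let $h^{\mathrm{ntc}}(C,\ttt)$ count those that are \emph{nowhere totally
complex}, meaning that $A$ and $B$ have a common nontrivial zero at every real
place. Under the parametrization of \cite{B3,ORings}, the maps
$\Phi\colon\ttt X\to\ttt^2Y$ correspond to what \cite{OQuartic} calls
$\ttt$-traced quartic rings with reduced resolvent $C$. The proofs do not need
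this interpretation.

\begin{thm}[\textbf{Quartic O-N}]\label{thm:global}
For all $K$, $C$ and $\ttt$ as above,
\[
  h(C,\ttt)=\frac{N_{K/\QQ}(\ttt)^2}{2^{r_\infty}}\,
  h^{\mathrm{ntc}}(C,2\ttt^{-1}).
\]
Here each complex place contributes $2$ to $r_\infty$, and each real place $v$
with $R_v\cong\RR\times\CC$ contributes $1$.
\end{thm}

In \cite{OQuartic} this is proved when $K$ is unramified at $2$ or $C$ is
maximal above $2$. The general case is reduced there to identities between
rational functions, which are tested at random points. The other conditional
theorems of that memoir, on counts by discriminant and on conductor rings, are
deduced there from the local theorem below, so they too cease to depend on
these tests. We do not address the conjecture of \cite{OQuartic} on forms in
more than three variables.

\subsection{Methods}

Write $N=N_{R/K}$, let $R^\square\subseteq R^\times$ be the group of elements
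of square norm, and put
\[
  H^1=R^\square/R^{\times2},\qquad H^0=\{u\in R^\times:u^2=1,\ N(u)=1\}.
\]
When $K$ is local, the product $\langle\,,\rangle$ of the Hilbert symbols of
the field factors of $R$ defines a Fourier transform for functions on $H^1$:
\[
  \widehat\phi(\delta')=\frac1{|H^0|}\sum_{\delta\in H^1}
  \phi(\delta)\langle\delta,\delta'\rangle .
\]

Let $K$ be a nonarchimedean local field of characteristic not $2$, with ring of
integers $\OO$, uniformizer $\pi$, and residue field of order $q$. Let $e\ge0$
be the valuation of $2$. Throughout, $s$ and $t$ are nonnegative integers with
\[
  s+t=e .
\]
Fix an order $C\subset R$. For $\delta\in R^\square$, let $m_\delta$ be the
Haar measure on $R$ with $m_\delta(C)=|N\delta|^{1/2}$.

\begin{defn}
A lattice $I\subset R$ is \emph{$t$-traced} for $\delta$ if
\[
  \delta\xi^2\in K+C,\qquad 2\delta\xi\eta\in K+\pi^tC\qquad(\xi,\eta\in I).
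\]
Let $g_{t,C}(\delta)$ be the number of these lattices with $m_\delta(I)=q^s$.
It depends only on the class of $\delta$ in $H^1$.
\end{defn}

\begin{thm}[\textbf{Local quartic O-N}]\label{thm:local}
We have $\widehat g_{t,C}=q^{2t}g_{s,C}$.
\end{thm}

The formulation of this theorem, and the passage from it to
Theorem~\ref{thm:global} by Poisson summation, are due to O'Dorney
\cite{OCubic,OQuartic}. Most of his memoir is devoted to the local theorem. He
counts reduced bases of the lattices, divides the parameters into many zones
for each splitting type, and sums the answers with Sage and LattE. We replace
this enumeration by one formula. For $j\ge0$ put
\[
  \Omega_j=\{\xi\in R:\delta\xi^2\in\pi^{-2j}\OO+C\},\qquad
  V_j(\delta)=m_\delta(\Omega_j),
\]
and define $\Omega_\infty$ and $V_\infty$ likewise using $K+C$. Put
\[
  \Delta_t=g_{t,C}-q^2g_{t,C'}
\]
if $C=\OO+\pi^2C'$ for a (necessarily unique) order $C'$, and
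$\Delta_t=g_{t,C}$ otherwise.

\begin{thm}[\textbf{Volume formula}]\label{thm:volume}
We have
\[
  \Delta_t(\delta)=
  \begin{cases}
    \dfrac{q^{1-s}V_s(\delta)-1}{q-1}
      &\text{if $\langle\delta,u\rangle=1$ for all $u\in1+\pi^{2t+2}C$,}\\[1ex]
    0&\text{otherwise.}
  \end{cases}
\]
\end{thm}

\begin{examp}
Let $K=\QQ_p$ with $p$ odd, $C=\{u\in\ZZ_p^3:u_2\equiv u_3 \bmod p\}$, and
$\delta=1$. Then $\Omega_0\subset\ZZ_p^3$ is given by $\xi_2\equiv\pm\xi_3$, so
$V_0=2-1/p$ and the formula gives $2$. The two quartic rings are the subrings
$x_1\equiv x_2$ and $x_3\equiv x_4$ of $\ZZ_p^4$.
\end{examp}

Reflection comes from the fact that $V_\infty$ is an integral of Weil indices
over a pencil of conics, and each of these indices is an eigenfunction of the
Fourier transform. The underlying relation between the solubility of conics and
the Hilbert pairing appears in \cite[Chapter 6]{OQuartic}, which also points to
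Bhargava and Gross \cite{AIT}. Volumes of sets of vectors satisfying quadratic
congruences are used throughout \cite{OQuartic} as well. To compare the lattice
count with a single volume, we adapt Kneser's neighbor construction
\cite{Kneser}. The last step uses Dedekind's bound for the index of a
conductor, which we reprove, and sorts lattices by their multiplier rings, as
Nakagawa does in \cite[\S4]{NakPairs}.

No lemma of \cite{OCubic,OQuartic} is assumed. We use the basic properties of
the Weil index, stated in Section~\ref{sec:fourier}, and textbook facts on
Hilbert symbols, quadratic forms and class field theory.

\subsection{Structure of this work}

Section~\ref{sec:global} reduces the global theorems to
Theorem~\ref{thm:local}. Section~\ref{sec:fourier} constructs from the $V_j$
functions $G_t$ that satisfy the reflection law. Section~\ref{sec:count} counts
lattices. Section~\ref{sec:end} shows that $\Delta_t=G_t$, which proves both
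local theorems.

\subsection{Notation}

Lattices have full rank, and $[\xi_1,\xi_2,\xi_3]$ denotes the lattice with the
indicated basis. Absolute values are normalized, so $|\pi|=q^{-1}$. The
indicator function of a set $U$ is $\One_U$.

Since $R/K$ has odd degree, $u\mapsto(N(u),uN(u))$ gives a decomposition
\begin{equation}\label{eq:split}
  R^\times/R^{\times2}=K^\times/K^{\times2}\times H^1 .
\end{equation}
Over a local field, archimedean or not, the factors are orthogonal, because
$\langle u,\delta\rangle=\langle u,N\delta\rangle_K$ for $u\in K^\times$. So
the pairing on $H^1$ is perfect. A local field $F$ has $4/|2|_F$ square
classes, whence
\begin{equation}\label{eq:inversion}
  |H^1|=|H^0|^2\,|2|^{-2},\qquad \widehat{\widehat\phi}=|2|^{-2}\phi .
\end{equation}

\section{Global-to-local reduction}\label{sec:global}

\subsection{The composition law}

We recall the description of pairs of forms by a cubic algebra \cite{B2,Wood},
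together with an identity for the constant term. Let $K$ be an infinite field
of characteristic not $2$, and fix a normal basis of $R$. Given
$\delta\in R^\times$ and a $K$-basis $\xi_1,\xi_2,\xi_3$ of $R$, define
symmetric matrices $\Gamma,A,B$ by
\begin{equation}\label{eq:matrices}
  \delta\xi_i\xi_j=\Gamma_{ij}+A_{ij}\alpha+B_{ij}\beta .
\end{equation}
Put $\kappa=N(\delta)D^2$, where $D$ is the determinant of the $\xi_i$ with
respect to $1,\alpha,\beta$.

\begin{lem}\label{lem:identities}
With $f$ and $c$ as in \eqref{eq:table},
\[
  \det(Ax+By)=\kappa f(x,y),\qquad A\adj(B)A=\kappa(cA-\Gamma).
\]
\end{lem}

\begin{proof}
For $\delta=1$ and the basis $1,\alpha,\beta$, the matrices $\Gamma,A,B$ are
\[
  \begin{bmatrix}1&0&0\\0&-bd&ad\\0&ad&-ac\end{bmatrix},\qquad
  \begin{bmatrix}0&1&0\\1&-c&0\\0&0&-a\end{bmatrix},\qquad
  \begin{bmatrix}0&0&1\\0&-d&0\\1&0&-b\end{bmatrix},
\]
and both identities are checked directly. In general, extend scalars so that
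$\delta$ is a square, and let $P$ express the $\sqrt\delta\,\xi_i$ in the basis
$1,\alpha,\beta$. Each of the three matrices is transformed by
$Z\mapsto P^\top ZP$, and $(\det P)^2=\kappa$.
\end{proof}

\begin{prop}\label{prop:orbits}
Taking $\kappa=1/4$ in \eqref{eq:matrices} gives a bijection between $H^1$ and
the $\SL_3(K)$-orbits of pairs with resolvent $f$. Each stabilizer is $H^0$. A
pair has a common nontrivial zero over $K$ exactly when its class is trivial.
\end{prop}

\begin{proof}
Choose a basis $(x_0,y_0),(x_1,y_1)$ of $K^2$ with $f(x_0,y_0)\ne0$. Let
$\lambda_i$ be the functional on $R$ sending $1,\alpha,\beta$ to $0,x_i,y_i$.
The pairing $\lambda_0(\xi\eta)$ is perfect by Lemma~\ref{lem:identities}, so
$\lambda_1(\xi)=\lambda_0(\theta\xi)$ for some $\theta\in R$.

Given a pair with resolvent $f$, put $Q_i=Ax_i+By_i$. Both $Q_0^{-1}Q_1$ and
$\theta$ have the separable characteristic polynomial
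$f(Tx_0-x_1,Ty_0-y_1)/f(x_0,y_0)$. Hence $R=K[\theta]$, and there is an
identification $K^3\cong R$, unique up to $R^\times$, under which $Q_0^{-1}Q_1$
is multiplication by $\theta$. This operator is self-adjoint for $Q_0$, so
$Q_0(\xi,\eta)=Q_0(1,\xi\eta)=\lambda_0(\delta\xi\eta)$ for a unique
$\delta\in R^\times$. Then $Q_1(\xi,\eta)=\lambda_1(\delta\xi\eta)$.

Thus pairs correspond to data $(\delta;\xi_i)$ with $\kappa=1/4$, modulo
$(\delta;\xi_i)\sim(\delta u^{-2};u\xi_i)$ for $u\in R^\times$. Each
$\delta\in R^\square$ determines $D$ up to a sign, which $u=-1$ absorbs, and
$\SL_3(K)$ acts simply transitively on the bases with given $D$. This gives the
bijection and the stabilizers. A common zero is a $\xi\ne0$ with
$\delta\xi^2\in K$, and by \eqref{eq:split} one exists exactly when $\delta$ is
a square.
\end{proof}

\subsection{Traced lattices}

Let $K$ be nonarchimedean local, and take $1,\alpha,\beta$ to be a normal basis
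of $C$. Identify $Y=C/\OO$ with the linear forms $\OO x+\OO y$ by
$\alpha\mapsto x$, $\beta\mapsto y$. Fix $\delta$ and $t$, put $\sigma=\pi^s$
and $\tau=2/\sigma\in\OO$, and define maps to $R/K$ by
\[
  \Phi(\xi)=\delta\xi^2,\qquad \Psi(\xi,\eta)=\sigma\delta\xi\eta .
\]
A lattice is $t$-traced, or just \emph{traced}, when $\Phi$ and $\Psi$ take
values in $Y$ on it. We have
\begin{equation}\label{eq:polar}
  \Phi(\xi+\eta)=\Phi(\xi)+\Phi(\eta)+\tau\Psi(\xi,\eta),\qquad
  \Psi(\xi,\xi)=\sigma\Phi(\xi),
\end{equation}
so this can be tested on generators. For a basis $(\xi_i)$ write
$p_i=\Phi(\xi_i)$ and $p_{ij}=\Psi(\xi_i,\xi_j)$. Expanding the determinant in
Lemma~\ref{lem:identities} gives
\begin{equation}\label{eq:det}
  \sigma^2\kappa f=\sigma^2p_1p_2p_3+\tau p_{12}p_{13}p_{23}
  -p_1p_{23}^2-p_2p_{13}^2-p_3p_{12}^2 .
\end{equation}
Since $N\delta$ is a square, every lattice has measure an integer power of $q$.

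\begin{lem}\label{lem:traced}
Let $I=[\xi_1,\xi_2,\xi_3]$ be traced, with $m_\delta(I)=q^{s+r}$.
\begin{enumerate}
\item[(a)] The form \eqref{eq:det} is integral, and is a unit multiple of
$\pi^{-2r}f$.
\item[(b)] We have $\xi_1\in\Omega_s$ if and only if the $(1,1)$ entry of the
integral matrix $(\sigma A)\adj(\sigma B)(\sigma A)$ lies in $\pi^{-2r}\OO$.
\item[(c)] If $r\ge0$, then $I\subseteq\Omega_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\kappa|=m_\delta(I)^2$, so $\sigma^2\kappa$ has valuation $-2r$. This
proves (a). The entry in (b) equals
$\sigma^2\kappa\cdot\sigma^2(cA_{11}-\Gamma_{11})$. Here $c,A_{11},B_{11}$ are
integral, so $\xi_1\in\Omega_s$ means that $\sigma^2\Gamma_{11}\in\OO$. This
proves (b), and (c) follows because $\xi_1$ can be any primitive vector of $I$.
\end{proof}

As $\Omega_s$ is bounded, (c) shows that $g_{t,C}$ is finite. It also shows:
\begin{equation}\label{eq:good}
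  \text{if $e=0$ and $C=\OO_R$, then $g_{0,C}$ is the indicator of the classes
  of units.}
\end{equation}
Indeed, choose $\delta$ with valuation $0$ or $1$ in each field factor. Then
$\Omega_0=\OO_R$ is a traced lattice of measure $|N\delta|^{1/2}\le1$, with
equality exactly when $\delta$ is a unit.

\subsection{Reducing to the local theorem}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:Z}, assuming
Theorem \ref{thm:local}]
By Steinitz's theorem, the $\SL_3(K)$-translates of $X$ are all the lattices
with the same top exterior power. Under an identification $K^3\cong R$ with
$\kappa=1/4$, they become the lattices $I$ with $m_\delta(I_v)=|\ttt/2|_v$ at
each finite place $v$. A lattice is determined by its completions. So
Proposition~\ref{prop:orbits} and the orbit-stabilizer formula give
\begin{equation}\label{eq:mass}
  h(C,\ttt)=\frac1{|H^0|}\sum_{\delta\in H^1}\ \prod_{v\nmid\infty}
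  g_{v(\ttt),C_v}(\delta).
\end{equation}
For $h^{\mathrm{ntc}}$, restrict to the $\delta$ that are trivial at all
infinite places.

Choose a finite set $S$ of places containing those above $2\infty$ and those
where $C$ is not maximal, so large that the $S$-integers of each field factor
$F$ of $R$ have class number one. By \eqref{eq:good}, the product in
\eqref{eq:mass} may be restricted to $S$, provided the sum is restricted to the
finite subgroup $H_S\subseteq H^1$ of classes of $S$-units.

If $F$ has $n$ places above $S$, its $S$-units modulo squares form a group of
order $2^n$. This group maps to $\prod_{w\mid S}F_w^\times/F_w^{\times2}$,
which has order $4^n$. The map is injective: the square root of an element of
the kernel generates an unramified extension split above $S$, and such an
extension is trivial by class field theory. The image is isotropic by Hilbert
reciprocity, hence is its own orthogonal complement. The decomposition
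\eqref{eq:split} preserves $S$-units, so $H_S$ is its own orthogonal complement
in $\prod_{v\in S}H^1_v$. By \eqref{eq:inversion} and the product formula,
$|H_S|=\prod_{v\in S}|H^0_v|$. Poisson summation therefore reads
\[
  \sum_{\delta\in H_S}\prod_{v\in S}\phi_v(\delta)
  =\sum_{\delta\in H_S}\prod_{v\in S}\widehat\phi_v(\delta).
\]
Take $\phi_v=g_{v(\ttt),C_v}$ at the finite places, and apply
Theorem~\ref{thm:local}. At the infinite places take $\phi_v=1$. Then
$\widehat\phi_v$ is $\One_{\{1\}}$ times $|H^1_v|/|H^0_v|$, which is $1$, $1/2$
or $1/4$ according as $R_v$ is $\RR^3$, $\RR\times\CC$ or $\CC^3$. This proves
Theorem~\ref{thm:global}.

For Theorem~\ref{thm:Z}, take $K=\QQ$ and let $C$ be the ring
\eqref{eq:table}. Writing the pairs in a basis of $X$ shows that
$h(C,(1))=h(f)$ and $h(C,(2))=h_2(4f)$, and likewise with the condition at
infinity. That condition is vacuous when $f$ has only one real root, since
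$H^1_\infty$ is then trivial.
\end{proof}

From now on $K$ is nonarchimedean local.

\section{Fourier transforms of volumes}\label{sec:fourier}

\subsection{The pencil of conics}

Fix an additive character $\psi$ of $K$ that is trivial on $\OO$ but not on
$\pi^{-1}\OO$, and give $\OO$ measure $1$. We need the following facts from
Weil \cite[\S\S14, 25--28]{Weil}. For a nondegenerate quadratic form $Q$ on
$K^n$ and every sufficiently large lattice $L$,
\begin{equation}\label{eq:gauss}
  \int_L\psi(Q(\xi))\,d\xi=\gamma(Q)\,|\det2Q|^{-1/2}.
\end{equation}
The phase $\gamma(Q)$, called the \emph{Weil index}, is an isometry invariant
and is multiplicative in orthogonal sums. For any nontrivial additive
character, the indices of forms in one variable satisfy
\begin{equation}\label{eq:weil}
  \gamma(1)\gamma(uw)=\langle u,w\rangle\,\gamma(u)\gamma(w).
\end{equation}

We draw three consequences. First, on forms of given dimension and determinant,
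$\gamma$ is a constant times the Hasse invariant. So among ternary forms of
given determinant it takes one value on the isotropic forms and the opposite
value on the others \cite[\S63]{OMeara}. Second, if $\gamma(u)$ denotes the
index of $\tr(u\xi^2)$ for $u\in R^\times$, then \eqref{eq:weil} holds in $R$:
apply it in each field factor to the character $\psi\circ\tr$. Third, for
\emph{every} lattice $L$ the integral in \eqref{eq:gauss} has modulus at most
$|\det2Q|^{-1/2}$. Indeed, by orthogonality of characters its squared modulus
is at most the product of the measures of $L$ and of its dual for $2Q$.

\begin{lem}\label{lem:pencil}
The function $V_\infty$ is finite, and $\widehat V_\infty=q^eV_\infty$.
\end{lem}

\begin{proof}
Write the functional sending $1,\alpha,\beta$ to $0,x,y$ as
$\xi\mapsto\tr(z\xi)$, where $z=z(x,y)\in R$. Then
\[
  \One_{\Omega_\infty}(\xi)=\int_{\OO^2}\psi\bigl(\tr(z\delta\xi^2)\bigr)
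  \,dx\,dy,
\]
and the form $\tr(z\delta\xi^2)$ has determinant $N(\delta)f(x,y)$ on $C$. In
particular $z\in R^\times$ when $f(x,y)\ne0$. The function $|f|^{-1/2}$ is
integrable on the primitive vectors of $\OO^2$, since $f$ has simple roots.
Scaling the domain by $\pi$ multiplies this integral by $q^{-1/2}$, so the
function is integrable on all of $\OO^2$. Integrate over $\xi\in\pi^{-k}C$ and
let $k\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:pencil}
  V_\infty(\delta)=\int_{\OO^2}\gamma(z\delta)\,|8f(x,y)|^{-1/2}\,dx\,dy .
\end{equation}

Put $\epsilon_z(\delta)=\gamma(z\delta)/\gamma(z)$ for $\delta\in H^1$. The
form $\tr(z\xi^2)$ vanishes at $\xi=1$, and has the same determinant as
$\tr(z\delta\xi^2)$ up to squares. So $\epsilon_z(\delta)$ is $1$ if the latter
form is isotropic and $-1$ if not. Isotropy depends only on the class of
$z\delta$ in $R^\times/K^\times R^{\times2}$, and this class runs once through
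that group as $\delta$ runs through $H^1$. Hence
$\rho=\widehat\epsilon_z(1)$ does not depend on $z$. By \eqref{eq:weil},
\[
  \epsilon_z(\delta)\langle\delta,\delta'\rangle
  =\epsilon_z(\delta\delta')\epsilon_z(\delta'),
\]
and summing over $\delta$ gives $\widehat\epsilon_z=\rho\epsilon_z$. Now
\eqref{eq:pencil} yields $\widehat V_\infty=\rho V_\infty$. Since $V_\infty>0$,
evaluation at $1$ shows that $\rho>0$. Finally $\rho^2=q^{2e}$ by
\eqref{eq:inversion}.
\end{proof}

\subsection{Units of orders}

For an order $E\subset R$, let $U_E$ be the image of
$E^\square=E^\times\cap R^\square$ in $H^1$, and put
\[
  \nu_E(\delta)=\#\{u\in R^\times/E^\times:\delta u^2\in E^\times\},\qquad
  \mu_E=\One_{U_E^\perp}.
\]

\begin{lem}\label{lem:units}
We have $\widehat\nu_E=q^{2e}\mu_E$ and $\widehat\mu_E=\nu_E$.
\end{lem}

\begin{proof}
Clearly $\nu_E=\nu_E(1)\One_{U_E}$. By \eqref{eq:inversion}, it suffices to
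show that $\nu_E(1)|U_E|=q^{2e}|H^0|$. Considering the kernel and image of
squaring, we get
\[
  \nu_E(1)=\bigl[R^\times[2]:E^\times[2]\bigr]\,
  [E^\times\cap R^{\times2}:E^{\times2}],\qquad
  |U_E|=[E^\square:E^\times\cap R^{\times2}].
\]
Squaring locally multiplies Haar measure on $E^\times$ by $|2|^3$, so
$[E^\times:E^{\times2}]=q^{3e}|E^\times[2]|$. The norm gives
$[E^\times:E^\square]=[\OO^\times:\OO^{\times2}]=2q^e$. Therefore
$\nu_E(1)|U_E|=q^{2e}|R^\times[2]|/2=q^{2e}|H^0|$.
\end{proof}

Write $U_j,\nu_j,\mu_j$ for these objects when $E$ is $C_j=\OO+\pi^{2j}C$. The
$U_j$ decrease with $j$. For $j\ge1$, the group $U_j$ consists of the classes
of the elements $uN(u)$ with $u\in1+\pi^{2j}C$, and these elements again lie in
$1+\pi^{2j}C$. In particular, the condition in Theorem~\ref{thm:volume} says
that $\mu_{t+1}(\delta)=1$.

An element of $K+C$ outside $C$ lies in
$\pi^{-i}\OO^\times+C=\pi^{-i}(\OO+\pi^iC)^\times$ for a unique $i\ge1$. Its
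norm can be a square only if $i$ is even. So for $j\ge1$, the set
$\Omega_j\setminus\Omega_{j-1}$ is given by
$\delta\xi^2\in\pi^{-2j}C_j^\times$. It consists of $\nu_j(\delta)$ cosets of
$C_j^\times$, each of measure $q^{3j}\cdot(1-q^{-1})q^{-4j}$. Thus
\begin{equation}\label{eq:shell}
  V_j-V_{j-1}=(1-q^{-1})\,q^{-j}\nu_j .
\end{equation}

\subsection{A solution of the reflection law}

Define
\begin{equation}\label{eq:G}
  G_t=\frac{q^{-s}V_s}{1-q^{-1}}-\sum_{j>t}q^{t-j}\mu_j .
\end{equation}
The reason for this definition is that, by \eqref{eq:shell}, it has the
symmetric form
\begin{equation}\label{eq:Gsym}
  q^sG_t=\frac{V_\infty}{1-q^{-1}}-\sum_{j>s}q^{-j}\nu_j
  -q^e\sum_{j>t}q^{-j}\mu_j .
\end{equation}

\begin{prop}\label{prop:G}
The functions $G_t$ have the following properties.
\begin{enumerate}
\item[(a)] $\widehat G_t=q^{2t}G_s$.
\item[(b)] $G_t$ is invariant under translation by $U_{s+1}$.
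\item[(c)] $G_t=\mu_{t+1}\cdot(q^{1-s}V_s-1)/(q-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemmas \ref{lem:pencil} and \ref{lem:units}, the Fourier transform of
\eqref{eq:Gsym} is $q^e$ times the same expression with $s$ and $t$ exchanged.

(b) The set $\pi^{-2s}\OO+C=\pi^{-2s}C_s$ is stable under $C_{s+1}^\times$, so
$V_s$ is invariant. For the $\mu_j$ with $j>t$, it suffices to show that
$U_{s+1}\perp U_{t+1}$. Let $u\in\pi^{2s+2}C$ and $w\in\pi^{2t+2}C$, and work
in a field factor in which $u\ne0$. The element
\[
  (1-u)+u(1-w)=1-uw
\]
is $1$ modulo $4\pi$, hence a square. So $\langle1-u,u(1-w)\rangle=1$. Also
$\langle1-u,u\rangle=1$, and therefore $\langle1-u,1-w\rangle=1$.

(c) By (a) and (b), $G_t$ is the transform of a $U_{t+1}$-invariant function,
so it vanishes outside $U_{t+1}^\perp$. On $U_{t+1}^\perp$, the sum in
\eqref{eq:G} equals $1/(q-1)$.
\end{proof}

\section{Counting traced lattices}\label{sec:count}

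Fix $\delta$ and $t$, and put $\vol=q^{-s}m_\delta$. We first note that
\begin{equation}\label{eq:Delta}
  \Delta_t(\delta)=\#\{I\text{ traced}:\vol I=1\}
  -q^2\,\#\{I\text{ traced}:\vol I=q\}.
\end{equation}
Indeed, if $C=\OO+\pi^2C'$, then $I\mapsto\pi^{-1}I$ matches the traced
lattices of volume $q$ with those counted by $g_{t,C'}(\delta)$. If a traced
lattice of volume $q$ exists at all, then $\pi^2\mid f$ by
Lemma~\ref{lem:traced}(a), and $C'=[1,\pi^{-2}\alpha,\pi^{-2}\beta]$ is such an
order.

\begin{prop}\label{prop:count}
If $g_{t,C}(\delta)>0$, then $\vol\Omega_s\ge1$ and
\[
  \Delta_t(\delta)=\frac{q\vol\Omega_s-1}{q-1}.
\]
If $g_{t,C}(\delta)=0$, then $\vol\Omega_s\le q^{-1}$ and
$\Delta_t(\delta)=0$.
\end{prop}

Small lattices are traced, sublattices of traced lattices are traced, and all
traced lattices lie in $\Omega_\infty$, which has finite volume. We may
therefore fix a traced lattice $\Lambda$ \emph{of largest volume}.

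\subsection{Neighbors}

For $\xi\in\Omega_\infty\setminus\Lambda$, define the \emph{neighbor}
\[
  M_\xi=\OO\xi+\Lambda_\xi,\qquad
  \Lambda_\xi=\{\eta\in\Lambda:\Psi(\xi,\eta)\in Y\}.
\]
It is traced, and it contains every traced lattice $I$ with
$\xi\in I\subseteq\OO\xi+\Lambda$. For a neighbor $M$, the module
$M/(M\cap\Lambda)$ is cyclic and nonzero. So $M^-=\pi M+(M\cap\Lambda)$ has
index $q$ in $M$, and $M\setminus M^-$ is the set of generators of $M$ modulo
$M\cap\Lambda$.

\begin{lem}\label{lem:partition}
\leavevmode
\begin{enumerate}
\item[(a)] If $M$ is a neighbor and $\xi'\in M\setminus M^-$, then
$M=M_{\xi'}$. Hence the sets $M\setminus M^-$ partition
$\Omega_\infty\setminus\Lambda$.
\item[(b)] For each traced lattice $I\not\subseteq\Lambda$, there is exactly
one neighbor $M$ with $I\subseteq M$ and $I\not\subseteq M^-$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $M=M_\xi$, then $\OO\xi'+\Lambda=\OO\xi+\Lambda$. The maximality
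property above gives first $M_\xi\subseteq M_{\xi'}$, and then the reverse
inclusion.

(b) Suppose that $I/(I\cap\Lambda)$ is not cyclic. By elementary divisors,
$\Lambda=[\eta_1,\eta_2,\eta_3]$ with $\eta_1/\pi,\eta_2/\pi\in I$. Then
$[\eta_1/\pi,\eta_2/\pi,\pi\eta_3]$ is traced and has larger volume than
$\Lambda$, which is impossible. So $I+\Lambda=\OO\xi+\Lambda$ for some
$\xi\in I$, and $M=M_\xi$ works. Any $M$ that works has $M+\Lambda=I+\Lambda$.
Then $\xi\in M\setminus M^-$, and $M=M_\xi$ by (a).
\end{proof}

\begin{lem}\label{lem:criterion}
A vector $\xi\in\Omega_\infty\setminus\Lambda$ lies in $\Omega_s$ if and only
if $\vol M_\xi\ge1$.
\end{lem}

\begin{proof}
One direction is Lemma~\ref{lem:traced}(c). Suppose that $\vol M_\xi<1$. Write
$\xi=\pi^{-n}\eta_1$ with $\eta_1$ primitive in $\Lambda$ and $n\ge1$. Since
$\Lambda_\xi$ contains $\eta_1$ and $\pi^n\Lambda$, we can write
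\[
  \Lambda=[\eta_1,\eta_2,\eta_3],\qquad
  \Lambda_\xi=[\eta_1,\pi^i\eta_2,\pi^j\eta_3],\qquad 0\le i\le j\le n .
\]

\emph{Case $i\ge1$.} Use the basis $\xi$, $\xi_2=\pi^i\eta_2$,
$\xi_3=\pi^j\eta_3$ of $M_\xi$. As $\xi_2,\xi_3\in\pi\Lambda$, we have
\[
  \sigma A\equiv\begin{bmatrix}*&u_2&u_3\\u_2&0&0\\u_3&0&0\end{bmatrix},\qquad
  \sigma B\equiv\begin{bmatrix}*&w_2&w_3\\w_2&0&0\\w_3&0&0\end{bmatrix}
  \pmod\pi .
\]
The elements $\Psi(\xi,\xi_2)$ and $\Psi(\xi,\xi_3)$ are independent in
$Y/\pi Y$, for otherwise a primitive combination of $\xi_2$ and $\xi_3$,
divided by $\pi$, would lie in $\Lambda_\xi$. The $(1,1)$ entry of
$(\sigma A)\adj(\sigma B)(\sigma A)$ is congruent to $-(u_2w_3-u_3w_2)^2$, so
it is a unit. By Lemma~\ref{lem:traced}(b), $\xi\notin\Omega_s$.

\emph{Case $i=0$.} We show that this cannot occur. Here
$\vol\Lambda=q^{j-n}\vol M_\xi<1$. So by Lemma~\ref{lem:traced}(a), the form
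\eqref{eq:det} vanishes modulo $\pi^2$ for every basis of $\Lambda$. For the
basis $(\eta_k)$ we have
\begin{equation}\label{eq:hyp}
  p_1\equiv0\pmod{\pi^2},\qquad p_{12}\equiv0\pmod\pi .
\end{equation}
Also $p_{13}\not\equiv0\pmod\pi$, or else $[\eta_1/\pi,\eta_2,\eta_3]$ would be
traced. Cancelling $p_{13}$ in \eqref{eq:det}, we obtain
\begin{equation}\label{eq:cong}
  p_2p_{13}\equiv\tau p_{12}p_{23}\pmod{\pi^2}.
\end{equation}

Suppose that $p_{23}\equiv up_{13}\pmod\pi$ for some $u\in\OO$. Replace
$\eta_2$ by $\eta_2-u\eta_1$. This preserves \eqref{eq:hyp}, hence
\eqref{eq:cong}, and makes $p_{23}\equiv0\pmod\pi$. Now \eqref{eq:cong} gives
$p_2\equiv0\pmod{\pi^2}$, so $[\eta_1,\eta_2/\pi,\eta_3]$ is traced, a
contradiction.

Otherwise $p_{13},p_{23}$ is a basis of $Y$. Write
$p_{12}=\pi(up_{13}+wp_{23})$. Comparing coefficients in \eqref{eq:cong} gives
\[
  \tau\pi w\equiv0,\qquad p_2\equiv\tau\pi up_{23}\pmod{\pi^2}.
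\]
Replace $\eta_1$ by $\eta_1-\pi w\eta_3$ and $\eta_2$ by $\eta_2-\pi u\eta_3$.
By \eqref{eq:polar}, all of $p_1,p_2,p_{12}$ now vanish modulo $\pi^2$. So
$[\eta_1/\pi,\eta_2/\pi,\pi\eta_3]$ is traced, again a contradiction.
\end{proof}

\subsection{Summing over neighbors}

\begin{proof}[Proof of Proposition \ref{prop:count}]
If $g_{t,C}(\delta)=0$, then every traced lattice has volume at most $q^{-1}$.
So $\Delta_t(\delta)=0$, and $\Omega_s\subseteq\Lambda$ by
Lemma~\ref{lem:criterion}.

Now let $g_{t,C}(\delta)>0$. Then $\vol\Lambda\ge1$ and
$\Lambda\subseteq\Omega_s$. For a traced lattice $M$, let $W(M)$ be the
contribution of its sublattices to \eqref{eq:Delta}. By Hermite normal form,
the number of sublattices of index $q^r$ in a lattice of rank $3$ is the
coefficient of $T^r$ in
\[
  \frac1{(1-T)(1-qT)(1-q^2T)} .
\]
The combination \eqref{eq:Delta} cancels the last factor of the denominator. So
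if $\vol M=q^r$, then $W(M)=1+q+\dots+q^r$ for $r\ge0$, and $W(M)=0$ for $r<0$.
For a neighbor $M$, it follows that $W(M)-W(M^-)=0$ if $\vol M<1$, and
otherwise
\[
  W(M)-W(M^-)=\vol M=\frac q{q-1}\vol(M\setminus M^-).
\]
Lemmas \ref{lem:partition} and \ref{lem:criterion} now give
\begin{align*}
  \Delta_t(\delta)&=W(\Lambda)+\sum_M\bigl(W(M)-W(M^-)\bigr)\\
  &=\frac{q\vol\Lambda-1}{q-1}+\frac q{q-1}\vol(\Omega_s\setminus\Lambda)
  =\frac{q\vol\Omega_s-1}{q-1}.\qedhere
\end{align*}
\end{proof}

\section{Proof of the local theorems}\label{sec:end}

\begin{prop}\label{prop:equal}
For every $t$ we have $\Delta_t=G_t$.
\end{prop}

\begin{proof}
If $g_{t,C}(\delta)>0$, then $q^{-s}V_s(\delta)\ge1$, so $G_t(\delta)\ge1$ by
\eqref{eq:G}. Propositions \ref{prop:G}(c) and \ref{prop:count} then give
$G_t(\delta)=\Delta_t(\delta)$. If $g_{t,C}(\delta)=0$, then
$\Delta_t(\delta)=0$ and $0<q^{-s}V_s(\delta)\le q^{-1}$, so
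Proposition~\ref{prop:G}(c) gives
\begin{equation}\label{eq:gap}
  -1<G_t(\delta)\le0 .
\end{equation}
It remains to prove that $G_t\ge0$. We do this first for $t=e$, then for $t=0$,
and then in general. Only the first step is needed when $e=0$.

\emph{Step 1: $t=e$.} By Proposition~\ref{prop:G}(c), it suffices to show that
$V_0\ge q^{-1}$. Write
\[
  \OO_R=[1,\omega_1,\omega_2],\qquad C=[1,\pi^i\omega_1,\pi^j\omega_2],\qquad
  i\le j .
\]
Translating $\omega_1$ by an element of $\OO$, we may assume that
$\omega_1\omega_2\in\OO+\OO\omega_1$. Since also $(\pi^i\omega_1)^2\in C$, the
ideal $\cc=\pi^j\OO_R+\pi^{2i}\omega_1\OO_R$ lies in $C$. Its index in $\OO_R$
is at most $q^{2i+2j}=[\OO_R:C]^2$. Choose $u\in R^\times$ with
$\pi\cc\subseteq\delta u^2\OO_R\subseteq\cc$. Then $u\OO_R\subseteq\Omega_0$,
and
\[
  m_\delta(u\OO_R)^2=|N(\delta u^2)|\,[\OO_R:C]^2\ge q^{-3}.
\]
As $m_\delta(u\OO_R)$ is an integer power of $q$, it is at least $q^{-1}$.

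\emph{Step 2: $t=0$.} By Step 1 and Proposition~\ref{prop:G}(a),
$G_0=q^{-2e}\widehat\Delta_e$. We will show that $\widehat g_{e,C}$ takes
values in $q^{2e}\ZZ$ for every order $C$. Then $G_0$ is integer-valued, and
\eqref{eq:gap} finishes the step.

A lattice $I$ is $e$-traced for $\delta$ exactly when $\delta\xi\eta\in K+C$
for all $\xi,\eta\in I$. Suppose that $I_0$ is counted by $g_{e,C}(\delta_0)$,
and let $E=\{u\in R:uI_0\subseteq I_0\}$. Then $uI_0$ is counted by
$g_{e,C}(\delta)$ whenever $\delta\in R^\square$ and
$\delta u^2\in\delta_0E^\times$. Declaring $(\delta,uI_0)$ equivalent to
$(\delta_0,I_0)$ in this situation defines an equivalence relation. The class
of $(\delta_0,I_0)$ contributes $\nu_E(\delta/\delta_0)$ to $g_{e,C}(\delta)$.
Thus $g_{e,C}$ is a finite sum of translates of functions $\nu_E$. By
Lemma~\ref{lem:units}, the transform of each has values in
$\{0,\pm q^{2e}\}$.

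\emph{Step 3: general $t$.} The lattice $[\pi^{-s},\alpha,\beta]$ is counted by
$g_{t,C}(1)$, so $G_t(1)>0$. By Proposition~\ref{prop:G}(b), $G_t>0$ on
$U_{s+1}$. If $\delta\notin U_{s+1}$, then $\nu_j(\delta)=0$ for all $j>s$, and
\eqref{eq:Gsym} gives $q^sG_t(\delta)\ge q^eG_0(\delta)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:volume} and \ref{thm:local}]
Theorem~\ref{thm:volume} is the combination of Propositions \ref{prop:equal}
and \ref{prop:G}(c). By Proposition~\ref{prop:G}(a), we also have
$\widehat\Delta_t=q^{2t}\Delta_s$. Since $g_{t,C}$ is either $\Delta_t$ or
$\Delta_t+q^2g_{t,C'}$ with $C'\supsetneq C$, Theorem~\ref{thm:local} follows
by induction on $[\OO_R:C]$.
\end{proof}

\end{document}
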